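\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,comma]{natbib}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{cnd}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\begin{document}

\begin{center}
{\large\bf Linear Programming and Markov Solutions of\\[6pt]
Singular Stochastic Control Problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
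\end{center}

{\footnotesize
{\bf Abstract.} The linear programming formulation of a singular stochastic control problem yields optimal controls in feedback form, but the controlled process need not be Markov. We show that it can be chosen to be Markov, in the presence of budget constraints and without any uniqueness or nondegeneracy assumption. For the long-term average criterion, every feasible pair of measures is realized by a Markov solution with constant one-dimensional distributions, whose law is periodic with any prescribed period. For the discounted criterion with arbitrary nonnegative Borel costs, it suffices to use solutions that are time-homogeneous Markov at almost every time. The first result rests on a selection theorem for processes with prescribed marginals, which also gives Kellerer's theorem in every dimension for weakly continuous marginals and the natural filtration. Whether the long-term average solution can always be made stationary is left open.

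\medskip

{\bf Abbreviated Title.} Markov solutions in singular control.
}

\section{Introduction}

Let $X$ be a state process subject to both absolutely continuous and singular control. Its dynamics can be prescribed by asking that
\begin{equation}
f(X(t))-\int_0^t Af(X(s),u(s))\,ds-\int_0^t Bf(X(s),u(s))\,d\xi(s)
\end{equation}
be a martingale for each test function $f$. Here $A$ describes the motion per unit of time and $B$ the effect of one unit of the singular action $\xi$. \citet[Theorems 2.1 and 3.3]{KS17} showed that long-term average and discounted control problems for such processes, with finitely many budget constraints, are equivalent to linear programs over pairs of occupation measures, and that optimal relaxed controls exist in feedback form. A feedback control does not make the state a Markov process. The feedback is merely measurable and the generators may be degenerate, so the resulting martingale problem can have many solutions, and an optimal one may use its past to choose among them.

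This paper shows that the optimal process can nevertheless be chosen to be Markov. For the long-term average criterion, every feasible pair of measures is realized by a solution that is Markov at all times, has constant one-dimensional distributions, and is periodic in law with any prescribed period (Theorem~\ref{thm:real}). For the discounted criterion, any attainable values of the cost and budget functionals are attained by a solution that is time-homogeneous Markov at almost every time (Theorem~\ref{thm:disc}). In the discounted case the equivalence with the linear program is also freed from all continuity, growth and compactness conditions on the costs. One would like the long-term average solution to be stationary rather than periodic. We prove this only under an additional hypothesis (Proposition~\ref{prop:stat}).

The occupation measure approach to controlled martingale problems goes back to \citet{St90}. Feedback controls were obtained by \citet{BB96} and \citet{KS98}, and the existence theorem behind the singular theory is due to \citet{KS01}. For absolutely continuous control without budget constraints, optimal Markov solutions follow from the selection procedure of \citet{Kr73} or the extremality argument of \citet{Bo91}; see \citet{BB96,BB05} and \citet{ABG}. Both methods select extreme points, so they do not reach a prescribed occupation measure, or meet constraints that force a mixture. The epilogue of \citet{ABG} records that an optimal Markov process and an optimal ergodic process are obtained separately, and asks for a process with both properties.

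Earlier constructions of Markov solutions with prescribed marginals require further hypotheses. \citet{AtBG} assume a range condition on the generator and a Markov family of solutions under the feedback control, or else minimize entropy relative to a Markov reference measure. \citet{BCR} obtain the strong Markov property under a restricted uniqueness hypothesis. \citet{Pi26a} treats limits of repeated Markov splicing under a regularity hypothesis, and \citet{Pi26b} treats vector fields that are singular at countably many times. \citet{BJ} settle the continuity equation on the line and leave higher dimensions open. The common obstacle is that the Markov property does not survive weak limits. We use the same splicing operation as these authors, and overcome the obstacle by a category argument.

Section~\ref{sec:form} formulates the problems, Section~\ref{sec:sel} proves the selection theorem, and Section~\ref{sec:tech} constructs solutions from feasible pairs. The two criteria are treated in Sections~\ref{sec:lta} and \ref{sec:disc}. Section~\ref{sec:stat} discusses stationarity and the strong Markov property, and Section~\ref{sec:kell} applies the selection theorem to martingales with given marginals.

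Two uncontrolled examples show what is at issue.

\begin{example}\label{ex:eight}
Let the state space consist of two loops of length one joined at a point $o$. The test functions are continuous, and continuously differentiable along each loop with derivative zero at both ends. Put $Af=f'$ and $B=0$. A solution travels along the loops at unit speed, and at $o$ it may wait or enter either loop. Normalized length is a stationary distribution. It is realized by visiting the loops in the order $1,1,2,2,1,1,\ldots$ with a uniformly distributed phase, and this stationary solution is not Markov. It is also realized by tossing a fair coin at each passage through $o$, and this one is Markov. In general there is no discrete set of points at which the coin could be tossed.
\end{example}

\begin{example}\label{ex:tan}
On $\RR$ take $Af=(1+x^2)f'$ for $f\in C_c^\infty(\RR)+\RR$, and $B=0$. The discounted occupation measure of the path $\tan t$, $t\ge0$, satisfies the adjoint relation (\ref{adj}) below with $\nu_0=\delta_0$. Any solution started at $0$ equals $\tan t$ for $t<\pi/2$. The martingale property at time $\pi/2$ would therefore give $\EE f(X(\pi/2))=0$ for all $f\in C_c^\infty(\RR)$, which is impossible. A discounted existence theorem in this generality, including Theorem 3.1 of \citet{KS17}, must thus allow a null set of exceptional times.
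\end{example}

\subsection{Formulation of singular control problems}\label{sec:form}

The state space $E$ and the control space $U$ are complete separable metric spaces, and $\cU\subset E\times U$ is the closed set of permitted pairs. We write $\overline C$ for bounded continuous functions, $\cM$ for finite measures, $\cP$ for probability measures, and $\mu(f)$ for $\int f\,d\mu$.

\medskip\noindent
{\em Dynamics.} The following condition is assumed in all statements about $A$ and $B$.

\begin{cnd}\label{cnd:gen}
\begin{itemize}
\item[(i)] $\cD\subset\overline C(E)$ is an algebra that contains $1$ and separates points, and $A,B:\cD\to C(E\times U)$ are linear.
\item[(ii)] There are continuous $\psi_A,\psi_B\ge1$ such that $Af/\psi_A$ and $Bf/\psi_B$ are bounded on $\cU$ for each $f\in\cD$.
\item[(iii)] For each $(x,u)$ there are $\lambda_n\in\cM(E)$ with $Af(x,u)=\lim_n\int(f(y)-f(x))\lambda_n(dy)$ for all $f\in\cD$. The same holds for $B$.
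\end{itemize}
\end{cnd}

These are among the hypotheses of \citet{KS17}, with (iii) being part of the definition of a pre-generator. Their separability hypothesis is not needed. We use (iii) only through the following consequence. If $F=(f_1,\ldots,f_d)\in\cD^d$ and $p$ is a polynomial that is convex on a cube containing $F(E)$, then
\begin{equation}\label{convex}
A(p\circ F)\ge\nabla p(F)\cdot AF,\qquad B(p\circ F)\ge\nabla p(F)\cdot BF .
\end{equation}

On a filtered probability space, let $(X,\Lambda)$ be a progressive $E\times\cP(U)$-valued process, $X(0-)$ an initial state, and $\Gamma$ an adapted random measure on $E\times U\times[0,\infty)$. Put $\Pi(dx\times du\times ds)=\delta_{X(s)}(dx)\Lambda_s(du)\,ds$. We require that $\Pi$ and $\Gamma$ be carried by $\cU\times[0,\infty)$, and that $\int\psi_A\,d\Pi$ and $\int\psi_B\,d\Gamma$ have finite means over bounded time intervals. Let
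\begin{equation}\label{mg}
M_f(t)=f(X(t))-f(X(0-))-\int_{\cU\times[0,t]}Af\,d\Pi-\int_{\cU\times[0,t]}Bf\,d\Gamma .
\end{equation}
We call $(X,\Lambda,\Gamma)$ a {\em solution} if there is a set $\TT\subset[0,\infty)$ with Lebesgue null complement such that, for each $f\in\cD$, $(M_f(t))_{t\in\TT}$ is a martingale with $\EE[M_f(t)\mid X(0-)]=0$. The state $X(0-)$ allows for singular action at time zero, and $\TT$ accounts for Example~\ref{ex:tan}.

A solution is {\em regular} if $\TT=[0,\infty)$, $X(0-)=X(0)$, and $\Gamma$ has no mass at time zero. A regular solution is a relaxed solution in the sense of \citet{KS17}. A solution has {\em feedback} $(\eta_0,\eta_1)$, for transition functions $\eta_i$ from $E$ to $U$, if
\[
\Lambda_s=\eta_0(X(s),\cdot),\qquad \Gamma(dx\times du\times ds)=\eta_1(x,du)\,\Gamma(dx\times U\times ds).
\]

\medskip\noindent
{\em Decision Criteria.} For nonnegative Borel functions $\gamma_0,\gamma_1$ on $E\times U$ and $\alpha>0$, define
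\begin{align*}
J_0(\gamma_0,\gamma_1)&=\limsup_{t\to\infty}\frac1t\,\EE\Big[\int_{\cU\times[0,t]}\gamma_0\,d\Pi+\int_{\cU\times[0,t]}\gamma_1\,d\Gamma\Big],\\
J_\alpha(\gamma_0,\gamma_1)&=\EE\Big[\int e^{-\alpha s}\gamma_0\,d\Pi+\int e^{-\alpha s}\gamma_1\,d\Gamma\Big].
\end{align*}
The objective is to minimize $J_\alpha(c_0,c_1)$, where $\alpha\ge0$ and $c_0,c_1$ are nonnegative Borel costs. For $\alpha=0$ the initial distribution is free. For $\alpha>0$ we consider solutions for which $X(0-)$ has a given distribution $\nu_0$ and $J_\alpha(\psi_A,\psi_B)<\infty$.

\medskip\noindent
{\em Budget Constraints.} Given nonnegative Borel functions $g_i,h_i$ and finite constants $\kappa_i$, we impose
\begin{equation}\label{budget}
J_\alpha(g_i,h_i)\le\kappa_i,\qquad i=1,\ldots,l .
\end{equation}

\medskip\noindent
{\em Occupation Measures.} For $\alpha\ge0$, an {\em $\alpha$-pair} is a pair $(\mu_0,\mu_1)\in\cP(\cU)\times\cM(\cU)$ with $\mu_0(\psi_A)+\mu_1(\psi_B)<\infty$ that satisfies the adjoint relation
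\begin{equation}\label{adj}
\mu_0(Af)+\mu_1(Bf)=\alpha\big(\mu_0(f)-\nu_0(f)\big),\qquad f\in\cD .
\end{equation}
We always disintegrate it as $\mu_i(dx\times du)=m_i(dx)\,\eta_i(x,du)$. For $\alpha=0$ we set $\nu_0=m_0$.

The next condition is used only to attain the minimum in the linear programs and to bound long-term average costs from below.

\begin{cnd}\label{cnd:cost}
\begin{itemize}
\item[(a)] The functions $g_i,h_i$ are lower semicontinuous, and $c_0,c_1$ have compact sublevel sets.
\item[(b)] The ratios $\psi_A/(1+c_0)$ and $\psi_B/(1+c_1)$ are bounded.
\item[(c)] One of $c_1,h_1,\ldots,h_l$ is bounded away from zero.
\item[(d)] For $f\in\cD$ and $\epsilon>0$, the functions $|Af|-\epsilon c_0$ and $|Bf|-\epsilon c_1$ are bounded above on $\cU$.
\end{itemize}
\end{cnd}

This follows from the cost condition of \citet{KS17} in the case where each $Bf$ is bounded. In their other case the optimal singular measure may lie on a compactification of $E\times U$. The realization theorems below concern all pairs carried by $E\times U$, whatever the costs.

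\subsection{Existence of Markov selections}\label{sec:sel}

Let $(S,d)$ be a compact metric space. In this subsection a {\em law} is the family of finite-dimensional distributions of a process $(X(t),\Gamma_t)_{0\le t\le1}$ in $S\times\cM(S)$ with $\Gamma_0=0$ and $\Gamma_t\ge\Gamma_s$ a.s.\ for $s\le t$. Laws converge if their finite-dimensional distributions converge weakly.

Let $\cF_t$ be generated by the process up to time $t$, and call $(X(s),\Gamma_s-\Gamma_t)_{s\ge t}$ the {\em future after $t$}. A law is {\em Markov} if, for every $t$, the future after $t$ is conditionally independent of $\cF_t$ given $X(t)$. If $X(s)$ has the same distribution $m_s$ under $P$ and $Q$, their {\em splice} $P\otimes_sQ$ is defined by
\begin{equation}\label{splice}
\EE_{P\otimes_sQ}[HF]=\int\EE_P[H\mid X(s)=x]\;\EE_Q[F\mid X(s)=x]\;m_s(dx),
\end{equation}
for bounded $\cF_s$-measurable $H$ and bounded functions $F$ of the future after $s$.

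\begin{thm}\label{thm:sel}
Let $\cC$ be a nonempty set of laws such that
\begin{itemize}
\item[(i)] for each $t$, $X(t)$ has the same distribution $m_t$ under all $P\in\cC$;
\item[(ii)] $\EE_P[d(X(s),X(t))+(\Gamma_t-\Gamma_s)(S)]\to0$ as $t-s\downarrow0$, uniformly in $s$ and in $P\in\cC$;
\item[(iii)] $\cC$ contains the limit of each of its convergent sequences;
\item[(iv)] $P\otimes_sQ\in\cC$ whenever $P,Q\in\cC$ and $0\le s\le1$.
\end{itemize}
Then $\cC$ contains a Markov law.
\end{thm}

The passage to a minimal set in the proof is modeled on the idempotent lemma of \citet{El58}.

\begin{proof}
{\em Step 1: a minimal set.} By (ii), laws in $\cC$ are determined by their restrictions to rational times, and they converge when these restrictions do. The restrictions are tight, and any limit of them extends to $[0,1]$ by continuity in probability. Hence $\cC$ is compact and metrizable.

Take $H$ and $F$ in (\ref{splice}) to be bounded continuous functions of finitely many coordinates. The right side equals $\EE_P[Hg(X(s))]$ for a bounded measurable $g$ that depends only on $Q$ and $F$. Approximating $g$ in $L^1(m_s)$ by continuous functions shows that it is continuous in $P$. By symmetry it is continuous in $Q$. Thus splicing is separately continuous.

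By compactness and Zorn's lemma we may assume that $\cC$ is minimal, in the sense that no proper nonempty closed subset satisfies (iv).

\smallskip
{\em Step 2: measuring memory.} A {\em test} with starting time $r$ is a variable
\[
\psi=\varphi(X(u))\exp\{-(\Gamma_u-\Gamma_r)(h)\},\qquad 0\le r\le u\le1,
\]
with $\varphi$ bounded and Borel, and $h\ge0$ continuous. For $t\le r$ put
\[
\Delta_\psi(P,t)=\big\|\EE_P[\psi\mid\cF_t]-\EE_P[\psi\mid X(t)]\big\|_{L^2(P)},\qquad
\Delta_\psi(P)=\sup_{t\le r}\Delta_\psi(P,t).
\]
If $\Delta_\psi(P)=0$ for all tests, then $P$ is Markov. Indeed, for $t=t_0<\cdots<t_k$, successive conditioning shows that the $\cF_t$-conditional expectation of $\prod_i\varphi_i(X(t_i))\exp\{-(\Gamma_{t_i}-\Gamma_{t_{i-1}})(h_i)\}$ is a function of $X(t)$.

Let $\psi_1,\psi_2,\ldots$ list the tests with rational $r,u$ and with $\varphi,h$ in fixed countable dense sets of continuous functions. By (i) and (ii), any test $\psi$ can be approximated in $L^2(P)$, uniformly in $P\in\cC$, by a $\psi_j$ whose starting time is no earlier. Then $\Delta_\psi(P)\le\Delta_{\psi_j}(P)+\|\psi-\psi_j\|_{L^2(P)}$. Define
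\[
\Delta(P)=\sum_j2^{-j}\min\{1,\Delta_{\psi_j}(P)\}.
\]
It follows that $\Delta(P_n)\to0$ if and only if $\Delta_\psi(P_n)\to0$ for every test $\psi$. In particular, $\Delta(P)=0$ implies that $P$ is Markov.

Splicing acts on these quantities as follows. First,
\begin{equation}\label{after}
\Delta_\psi(P\otimes_sQ,t)\le\Delta_\psi(Q,t),\qquad s\le t\le r,
\end{equation}
because conditioning on $\cF_t$ under the splice amounts to conditioning under $Q$ on a $\sigma$-field between $\sigma(X(t))$ and $\cF_t$. Second, $\psi'=\EE_{P\otimes_sQ}[\psi\mid\cF_s]$ equals $\psi$ if $u\le s$, and otherwise has the form $g(X(s))\exp\{-(\Gamma_s-\Gamma_{r\wedge s})(h)\}$. So $\psi'$ is a test that does not depend on $P$, and
\begin{equation}\label{before}
\Delta_\psi(P\otimes_sQ,t)=\Delta_{\psi'}(P,t),\qquad t\le r\wedge s .
\end{equation}

\smallskip
{\em Step 3: $\inf_\cC\Delta=0$.} Fix $\epsilon>0$. We claim that for each $T\in[0,1]$ and each bounded Borel $g:S\to\RR^k$ there is $Q\in\cC$ with
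\begin{equation}\label{claim}
\EE_Q\big|\EE_Q[g(X(T))\mid\cF_t]-\EE_Q[g(X(T))\mid X(t)]\big|^2\le\epsilon\qquad\text{for all }t\le T .
\end{equation}
We use induction on the integer part of $\ell/\epsilon$, where $\ell=m_T(|g|^2)$. Take any $P\in\cC$ and let
\[
b(t)=\EE_P\big|\EE_P[g(X(T))\mid X(t)]\big|^2
=\sup_{\varphi\text{ continuous}}\EE_P\big[2\varphi(X(t))\cdot g(X(T))-|\varphi(X(t))|^2\big].
\]
This function is lower semicontinuous by (ii). Under $P$, the left side of (\ref{claim}) is at most $\ell-b(t)$. If $b>\ell-\epsilon$ on $[0,T]$, as must be the case when $\ell<\epsilon$, take $Q=P$.

Otherwise there is a last time $\tau\le T$ with $b(\tau)\le\ell-\epsilon$. The function $g'=\EE_P[g(X(T))\mid X(\tau)=\cdot\,]$ satisfies $m_\tau(|g'|^2)\le\ell-\epsilon$, so the induction hypothesis gives a law $Q'$ for $(\tau,g')$. Then $Q=Q'\otimes_\tau P$ satisfies (\ref{claim}), by (\ref{before}) for $t\le\tau$ and by (\ref{after}) for $t>\tau$.

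Now take finitely many tests $\psi_j$ with starting times $r_j$, and a partition $0=s_0<\cdots<s_k=1$ containing these times. We construct $Q_k,\ldots,Q_0\in\cC$ such that $\Delta_{\psi_j}(Q_i,t)^2\le\epsilon$ whenever $s_i<t\le r_j$. Any $Q_k$ will do. Given $Q_i$, apply the claim with $T=s_i$ to the vector of functions $\EE_{Q_i}[\psi_j\mid X(s_i)=\cdot\,]$ with $r_j\ge s_i$. If $Q$ is the resulting law, (\ref{after}) and (\ref{before}) show that $Q_{i-1}=Q\otimes_{s_i}Q_i$ is suitable. Since $\cF_0=\sigma(X(0))$, we obtain $\Delta_{\psi_j}(Q_0)^2\le\epsilon$ for each of the given tests. Hence $\inf_\cC\Delta=0$.

\smallskip
{\em Step 4: nearly Markov laws are dense.} By Step 3 and compactness, the closed set
\[
\cC'=\bigcap_{\epsilon>0}\overline{\{P\in\cC:\Delta(P)<\epsilon\}}
\]
is nonempty. Let $P,Q\in\cC'$, and choose $P_n\to P$ and $Q_k\to Q$ with $\Delta(P_n)\to0$ and $\Delta(Q_k)\to0$. For fixed $k$, the test $\psi'$ in (\ref{before}) does not depend on $n$. Therefore (\ref{after}) and (\ref{before}) give
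\[
\limsup_{n\to\infty}\Delta(P_n\otimes_sQ_k)\le\Delta(Q_k).
\]
Letting first $n$ and then $k$ tend to infinity, separate continuity yields $P\otimes_sQ\in\cC'$. By minimality, $\cC'=\cC$.

\smallskip
{\em Step 5: a generic law is Markov.} Let $\psi$ be one of the $\psi_j$, with starting time $r$. For $t\le r$ put
\[
a(P,t)=\|\EE_P[\psi\mid\cF_t]\|_{L^2(P)}^2,\qquad b(P,t)=\|\EE_P[\psi\mid X(t)]\|_{L^2(P)}^2,
\]
so that $\Delta_\psi(P,t)^2=a(P,t)-b(P,t)$. Both quantities are suprema of expressions $\EE_P[2H\psi-H^2]$. For $a$, the variable $H$ ranges over bounded continuous functions of finitely many coordinates up to time $t$. For $b$, it ranges over continuous functions of $X(t)$. Hence $a(\cdot,t)$ is lower semicontinuous and, by (ii), $b$ is jointly lower semicontinuous. Also $a(P,\cdot)$ is nondecreasing, and it is left-continuous by (ii). For rational $s\le r$, the function
\[
\beta_{\psi,s}(P)=\min_{s\le t\le r}b(P,t)
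\]
is lower semicontinuous on $\cC$.

A bounded lower semicontinuous function on a compact metric space is continuous at the points of a dense $G_\delta$ set. So there is $P\in\cC$ at which all the countably many functions $\beta_{\psi,s}$ are continuous. By Step 4 there are $P_n\to P$ in $\cC$ with $\Delta(P_n)\to0$. For rational $s$ and $s\le t\le r$,
\[
b(P,t)\ge\beta_{\psi,s}(P)=\lim_n\beta_{\psi,s}(P_n)\ge\liminf_n\big(a(P_n,s)-\Delta_\psi(P_n)^2\big)\ge a(P,s).
\]
Letting $s\uparrow t$ gives $b(P,t)\ge a(P,t)$ for every $t\le r$. Thus $\Delta(P)=0$.
\end{proof}

\subsection{Preliminary technical results}\label{sec:tech}

We need solutions that satisfy a second moment bound, together with the Markov chains that approximate them. The construction is a variant of those in \citet[Section 4.9]{EK} and \citet{KS01}.

Let $\Sigma$ be the disjoint union of $E$ and two copies of $\cU$. For $f\in\cD$, let $\hat f\in\overline C(\Sigma)$ equal $f$, $Af/\psi_A$ and $Bf/\psi_B$ on the three parts.

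\begin{lem}\label{lem:count}
There is a countable $\mathbb Q$-algebra $\cD_0\subset\cD$, containing $1$ and separating points, such that $\{\hat f:f\in\cD_0\}$ is dense in $\{\hat f:f\in\cD\}$ in $L^1(\theta)$ for every $\theta\in\cM(\Sigma)$.
\end{lem}

\begin{proof}
Fix a countable base of $\Sigma$. For each integer $N$ and each finite list of basic sets $O_i$ and rational intervals $I_i$, choose an $f$ with $|\hat f|\le N$ and $\hat f(O_i)\subset I_i$ for all $i$, if one exists. Any $\hat f$ bounded by $N$ is approximated uniformly on any given compact set by chosen functions with the same bound. Let $\cD_0$ be generated by the chosen functions and $1$. It separates points because two points form a compact set, and density follows from the tightness of $\theta$.
\end{proof}

Map $E$ into $\RR^{\cD_0}$ by $x\mapsto(f(x))_{f\in\cD_0}$, and let $S$ be the closure of the image. Then $S$ is compact and metrizable, $E$ is a Borel subset of $S$ with its original Borel sets, and $\cD_0$ spans a dense subspace of $C(S)$.

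For an $\alpha$-pair, define
\[
a_f(x)=\int Af(x,u)\,\eta_0(x,du),\qquad b_f(x)=\int Bf(x,u)\,\eta_1(x,du)
\]
at those $x$ where the relevant $\eta_i(x,\cdot)$ is carried by the permitted controls and integrates $\psi_A$, respectively $\psi_B$. Set them equal to zero elsewhere on $S$. For an $S$-valued process $X$, a random measure $\Gamma$ on $S\times[0,\infty)$ and $f\in\cD_0$, we write $\Gamma_t=\Gamma(\cdot\times[0,t])$ and
\begin{equation}\label{mgS}
M_f(t)=f(X(t))-f(X(0-))-\int_0^ta_f(X(s))\,ds-\Gamma_t(b_f).
\end{equation}
This agrees with (\ref{mg}) for solutions with feedback $(\eta_0,\eta_1)$. We also put $C_f=2\|f\|_\infty\big(m_0(|a_f|)+m_1(|b_f|)\big)$.

\begin{lem}\label{lem:kernel}
Let $(\mu_0,\mu_1)$ be an $\alpha$-pair and $n>2\alpha$ an integer. Put $q=\alpha/n$ and $\sigma_n=(1-q)m_0+q\nu_0$. There are a Markov kernel $K_n$ and a finite kernel $G_n$ on $S$ such that $\sigma_nK_n=m_0$, $\sigma_nG_n=m_1$ and
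\begin{equation}\label{step}
K_nf-f=\frac1n\,(K_na_f+G_nb_f)\qquad\sigma_n\text{-a.e.},\quad f\in\cD_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be the vector of the first $d$ elements of $\cD_0$, and let $\epsilon=1/d$. If $\Phi$ is a polynomial that is convex on a cube containing $F(S)$, then (\ref{convex}) and (\ref{adj}) give
\[
m_0(\nabla\Phi(F)\cdot a_F)+m_1(\nabla\Phi(F)\cdot b_F)\le\alpha(m_0-\nu_0)(\Phi\circ F).
\]
This extends to every smooth convex $\Phi$, by approximating in $C^2$ on the cube and adding a small multiple of $|z|^2$. The tangent inequality for $\Phi$ now yields
\[
m_0\Big(\Phi\big(F-\tfrac1na_F\big)\Big)+\epsilon\,m_1\Big(\Phi\big(F-\tfrac1{n\epsilon}b_F\big)\Big)\ge(\sigma_n+\epsilon m_1)(\Phi\circ F).
\]
By the theorem of \citet{Str65}, two measures on $\RR^d$ with equal mass and finite first moments that are ordered by convex functions admit a martingale coupling. Lift this coupling to $S$ by conditionally independent disintegration. We obtain measures $\pi_0,\pi_1$ on $S\times S$ with second marginals $m_0,m_1$, such that $\pi_0+\epsilon\pi_1$ has first marginal $\sigma_n+\epsilon m_1$ and
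\[
\int h(x)\big[f(y)-f(x)-\tfrac1na_f(y)\big]d\pi_0+\int h(x)\big[\epsilon(f(y)-f(x))-\tfrac1nb_f(y)\big]d\pi_1=0
\]
for bounded Borel $h$ and each component $f$ of $F$.

Let $d\to\infty$ along a subsequence on which $\pi_0$ and $\pi_1$ converge weakly. The second marginals are fixed, so $a_f$ and $b_f$ can be replaced by continuous functions with uniformly small error. In the limit, $\pi_0$ has marginals $\sigma_n$ and $m_0$, and $\pi_1$ has second marginal $m_1$. The identity holds with $\epsilon=0$ for all $f\in\cD_0$ and continuous $h$, hence for bounded Borel $h$.

Let $\pi'$ be the part of $\pi_1$ whose first marginal is singular to $\sigma_n$, and let $m'$ be its second marginal. Taking $h$ supported on a $\sigma_n$-null set shows that $\int h(x)b_f(y)\,d\pi'=0$ for all $h$, and in particular $m'(b_f)=0$. We may therefore replace $\pi'$ by $\sigma_n\times m'$. Disintegrating $\pi_0$ and $\pi_1$ with respect to $\sigma_n$ gives $K_n$ and $G_n$.
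\end{proof}

Let $(\xi_k)_{k\ge0}$ be the Markov chain with initial distribution $\nu_0$ and kernel $K_n$. Define $X^n(0-)=\xi_0$,
\[
X^n(t)=\xi_{\lfloor nt\rfloor+1},\qquad \Gamma^n_t=\frac1n\sum_{k=1}^{\lfloor nt\rfloor+1}G_n(\xi_{k-1},\cdot).
\]
If $\nu_0=m_0$, the chain is stationary. If $\alpha>0$, iterating $m_0=q\nu_0K_n+(1-q)m_0K_n$ gives
\begin{equation}\label{series}
m_0=\sum_{k\ge1}q(1-q)^{k-1}\nu_0K_n^k,\qquad \sigma_n=\sum_{k\ge0}q(1-q)^k\nu_0K_n^k .
\end{equation}
In either case (\ref{step}) holds almost surely along the chain, and for each $T$ there is a constant $C$, independent of $n$, with
\begin{equation}\label{dom}
\int_0^T\PP(X^n(t)\in\cdot)\,dt\le Cm_0,\qquad \EE\Gamma^n_T\le Cm_1 .
\end{equation}

\begin{prop}\label{prop:limit}
Every subsequence of $(X^n(0-),X^n,\Gamma^n)$ has a further subsequence that converges in distribution, with paths converging in Lebesgue measure on bounded intervals. Any such limit $(X(0-),X,\Gamma)$ has c\`adl\`ag paths in $S\times\cM(S)$. For $f\in\cD_0$, the process $M_f$ in (\ref{mgS}) is a martingale for the filtration of the limit, and $\EE[M_f(t)\mid X(0-)]=0$. Moreover:
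\begin{itemize}
\item[(a)] If $\alpha>0$, then $\alpha\int_0^\infty e^{-\alpha t}\PP(X(t)\in\cdot)\,dt=m_0$ and $\alpha\,\EE\int e^{-\alpha t}\Gamma(\cdot\times dt)\le m_1$.
\item[(b)] If $\nu_0=m_0$, then $X$ is stationary with marginal $m_0$, $X(0-)=X(0)$, $\Gamma_0=0$, and for $s<t$,
\[
\EE[\Gamma_t-\Gamma_s]\le(t-s)m_1,\qquad \EE\big(M_f(t)-M_f(s)\big)^2\le C_f(t-s).
\]
\end{itemize}
\end{prop}

\begin{proof}
With $k=\lfloor nt\rfloor+1$, consider the martingale $N^n(t)=\sum_{j\le k}(f(\xi_j)-K_nf(\xi_{j-1}))$. Its $j$th increment has second moment at most
\begin{equation}\label{var}
\EE\big(f(\xi_j)-f(\xi_{j-1})\big)^2=\EE\big[f^2(\xi_j)-f^2(\xi_{j-1})\big]-2\,\EE\big[f(\xi_{j-1})(K_nf-f)(\xi_{j-1})\big].
\end{equation}
By (\ref{step}) and (\ref{dom}), $N^n(t)$ is bounded in $L^2$, uniformly in $n$ and in $t\le T$. If $\nu_0=m_0$, then (\ref{var}) is at most $C_f/n$.

Let $M^n_f$ be (\ref{mgS}) for $(X^n,\Gamma^n)$. By (\ref{step}),
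\[
M_f^n(t)-N^n(t)=\frac1n\sum_{j\le k}\big(K_na_f(\xi_{j-1})-a_f(\xi_j)\big)+\Big(\frac kn-t\Big)a_f(\xi_k).
\]
If $a_f$ is replaced by a bounded function, the right side is $O(n^{-1/2})$ in $L^2$. By (\ref{dom}) and approximation in $L^1(m_0)$, it therefore tends to zero in $L^1$.

We use the following form of \citet[Theorem 4]{MZ84}. Suppose that real c\`adl\`ag processes are bounded in $L^1$ on each $[0,T]$, and differ from martingales by processes whose expected variation on $[0,T]$ is bounded. Then their laws are tight on the space of c\`adl\`ag paths, with the topology of convergence in measure on bounded intervals. This applies to $f(X^n)$ and $\Gamma^n_\cdot(f)$ for all $f\in\cD_0$, and gives the asserted subsequence.

By Skorokhod's representation and a further extraction, we may assume that $X^n(0-)$ converges almost surely, that the paths converge in measure almost surely, and that $(X^n(t),\Gamma^n_t)$ converges in probability for all $t$ in a set $\TT$ of full measure. The bounds (\ref{dom}) pass to the limit. Approximating $a_f$ and $b_f$ in $L^1(m_0)$ and $L^1(m_1)$ by continuous functions, we find that $M^n_f(t)$, and hence $N^n(t)$, converges in probability to $M_f(t)$ for $t\in\TT$. The $L^2$ bound gives the martingale identities at times in $\TT$, and right-continuity extends them to all times.

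Part (a) follows from (\ref{series}), the identity $\sigma_nG_n=m_1$, and Fatou's lemma. In case (b), the chain is stationary, and (\ref{step}) gives $\EE(f(\xi_k)-f(\xi_j))^2\le C_f|k-j|/n$. Hence $X$ is stationary with marginal $m_0$, and $X(0-)=X(0)$. The remaining assertions follow from $\EE G_n(\xi_j,\cdot)=m_1$, the bound on (\ref{var}), Fatou's lemma and right-continuity.
\end{proof}

\section{Long-term average control problem}\label{sec:lta}

The first result makes no reference to costs.

\begin{thm}\label{thm:real}
Let $(\mu_0,\mu_1)$ be a $0$-pair and let $\delta>0$. There is a regular solution with feedback $(\eta_0,\eta_1)$, relative to the completed natural filtration $\{\cF_t\}$ of $(X,\Gamma)$, such that:
\begin{itemize}
\item[(a)] for every $t$, $X(t)$ has distribution $m_0$ and $\EE\,\Gamma(\cdot\times[0,t])=t\mu_1$;
\item[(b)] for every $t$, the family $\big(X(s),\Gamma(\cdot\times(t,s])\big)_{s\ge t}$ is conditionally independent of $\cF_t$ given $X(t)$;
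\item[(c)] the law of this family is unchanged when time is shifted by $\delta$.
\end{itemize}
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:sel} on the interval $[0,\delta]$. Let $\cC$ be the set of laws under which $X$ is continuous in probability and, for $s<t$ and $f\in\cD_0$,
\begin{gather}
X(t)\text{ has distribution }m_0,\qquad \EE[\Gamma_t-\Gamma_s]\le(t-s)m_1,\label{C1}\\
\EE[M_f(t)-M_f(s)\mid\cF_s]=0,\qquad \EE\big(M_f(t)-M_f(s)\big)^2\le C_f(t-s).\label{C2}
\end{gather}
Here $X(0-)=X(0)$, and the time integral in (\ref{mgS}) is the Riemann integral of a continuous $L^1$-valued function. Proposition~\ref{prop:limit}(b) shows that $\cC$ is nonempty.

Hypothesis (i) is clear. For $P\in\cC$,
\begin{equation}\label{modulus}
\EE\big(f(X(t))-f(X(s))\big)^2=-2\,\EE\big[f(X(s))\big(f(X(t))-f(X(s))\big)\big]\le C_f(t-s),
\end{equation}
which together with (\ref{C1}) gives (ii).

Consider a splice at time $r$. It satisfies (\ref{C1}), and it satisfies (\ref{C2}) on intervals lying on either side of $r$. Since martingale increments are orthogonal, (\ref{C2}) then holds on all intervals. This proves (iv).

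For (iii), let $P_n\in\cC$ converge to $P$. Both (\ref{C1}) and (\ref{modulus}) pass to the limit. Replace $a_f$ and $b_f$ by continuous functions and the time integral by a Riemann sum. By (\ref{C1}) and (\ref{modulus}), this approximates $M_f(t)-M_f(s)$ in $L^1$ by a continuous function of finitely many coordinates, uniformly over the $P_n$ and $P$. So the increment converges in distribution jointly with the coordinates. The second part of (\ref{C2}) is therefore inherited by $P$, and it supplies the uniform integrability needed for the first part.

Theorem~\ref{thm:sel} now gives a Markov law in $\cC$. Splice successive copies of it at the times $\delta,2\delta,\ldots$. The result is a $\delta$-periodic Markov law on $[0,\infty)$ that satisfies (\ref{C1}) and (\ref{C2}). By martingale regularization it has a modification in which $X$ is c\`adl\`ag in $S$ and $\Gamma_t=\Gamma(\cdot\times[0,t])$ for a random measure $\Gamma$.

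Some singular mass may be missing, and we restore it as in the correction made by \citet[Section 1.2]{KS17}. The measure $\theta=m_1(dx)\,dt-\EE\,\Gamma(dx\times dt)$ is nonnegative and $\delta$-periodic. Taking expectations in (\ref{C2}) and using (\ref{adj}) shows that $\int_{S\times[0,t]}b_f\,d\theta=0$ for all $t$ and all $f\in\cD_0$. Adding the deterministic measure $\theta$ to $\Gamma$ therefore changes neither the martingales nor the Markov property, and it gives $\EE\Gamma_t=tm_1$.

Finally, replace $X(t)$ by a fixed point of $E$ whenever $X(t)\notin E$. For each $t$ this event has probability zero. Attach the controls by means of $\eta_0$ and $\eta_1$. Then (a), (b) and (c) hold. By Lemma~\ref{lem:count}, applied to the measures $m_0$, $\psi_A\mu_0$ and $\psi_B\mu_1$, the martingale property extends from $\cD_0$ to $\cD$.
\end{proof}

\begin{thm}\label{thm:lta}
Assume Condition~\ref{cnd:cost}. The infimum of $J_0(c_0,c_1)$ over solutions satisfying (\ref{budget}) equals the value of the linear program
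\begin{equation}\label{lp0}
\begin{array}{ll}
\mbox{Minimize}&\mu_0(c_0)+\mu_1(c_1)\\[2pt]
\mbox{Subject to}&(\mu_0,\mu_1)\mbox{ is a $0$-pair},\\[2pt]
&\mu_0(g_i)+\mu_1(h_i)\le\kappa_i,\quad i=1,\ldots,l .
\end{array}
\end{equation}
If this value is finite, it is attained. For every optimal pair and every $\delta>0$, the Markov solution of Theorem~\ref{thm:real} is optimal.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:real}(a), each feasible pair gives a Markov solution with the same cost and budget values. The rest is the compactness argument of \citet{KS17}, which we recall.

Suppose that $(\mu_0^k,\mu_1^k)\in\cP(\cU)\times\cM(\cU)$ have bounded cost and budget values, and that $\mu_0^k(Af)+\mu_1^k(Bf)\to0$ for each $f\in\cD$. By parts (a) and (c) of Condition~\ref{cnd:cost}, a subsequence converges weakly. By (d), the integrals of $Af$ and $Bf$ converge along it. By (a), the cost and budget values of the limit do not exceed the corresponding lower limits. By (b), the limit is a $0$-pair.

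For a solution with finite cost that satisfies (\ref{budget}), apply this to the measures $t^{-1}\EE\,\Pi(\cdot\times[0,t])$ and $t^{-1}\EE\,\Gamma(\cdot\times[0,t])$ as $t\to\infty$ in $\TT$. This shows that the cost is at least the value of (\ref{lp0}). Applied to a minimizing sequence for (\ref{lp0}), the same argument gives an optimal pair.
\end{proof}

\section{Discounted control problem}\label{sec:disc}

Fix $\alpha>0$ and $\nu_0\in\cP(E)$. The {\em defect} of an $\alpha$-pair is the dimension of the space
\[
\cN=\big\{(v_0,v_1)\in L^\infty(m_0)\times L^\infty(m_1):\ m_0\big(v_0(a_f-\alpha f)\big)+m_1(v_1b_f)=0\ \ \forall f\in\cD_0\big\}.
\]
We first show that finitely many functionals can always be matched by a pair of finite defect, and then that such a pair has a time-homogeneous Markov realization. The link between extreme points and subspaces of $L^1$ used in the first step goes back to \citet{Do64}.

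\begin{lem}\label{lem:defect}
Let $(\mu_0,\mu_1)$ be an $\alpha$-pair, and let $\gamma_0^j,\gamma_1^j$, $1\le j\le k$, be nonnegative Borel functions with $\mu_0(\gamma_0^j)+\mu_1(\gamma_1^j)<\infty$. There is an $\alpha$-pair of finite defect that has the same transition functions $\eta_0,\eta_1$ and the same values of these $k$ functionals.
\end{lem}

\begin{proof}
Put $(\gamma_0^0,\gamma_1^0)=(\psi_A,\psi_B)$. Let $E_i$ be the set of $x$ at which $\eta_i(x,\cdot)$ is carried by the permitted controls and integrates $\gamma_i^0,\ldots,\gamma_i^k$. Let $Y$ be the disjoint union of $E_0$ and $E_1$, and regard $\theta=(m_0,m_1)$ as a measure on $Y$. Let $\gamma^j$ be the function on $Y$ that equals $\int\gamma_i^j(x,u)\,\eta_i(x,du)$ on $E_i$. For $f\in\cD_0$, let $e_f$ equal $a_f-\alpha f$ on $E_0$ and $b_f$ on $E_1$.

With $w=\sum_{j=0}^k\gamma^j\ge1$, the countably many functions $e_f/w$ and $\gamma^j/w$ are bounded. There is a Polish topology on $Y$, with the same Borel sets, in which they are all continuous \citep[Section 13]{Ke95}. Since $w\theta$ is tight, there is $V:Y\to[1,\infty]$ with compact sublevel sets and $\theta(wV)<\infty$. Consider the measures $\theta'$ on $Y$ that satisfy
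\[
\theta'(e_f)=\theta(e_f)\ \ (f\in\cD_0),\qquad \theta'(\gamma^j)=\theta(\gamma^j)\ \ (0\le j\le k),\qquad \theta'(wV)\le\theta(wV).
\]
The corresponding measures $w\theta'$ form a nonempty, convex, weakly compact set. Let $\theta'=(m_0',m_1')$ correspond to an extreme point.

The constraint for $f=1$ makes $m_0'$ a probability measure. By Lemma~\ref{lem:count}, the measures $m_i'(dx)\eta_i(x,du)$ form an $\alpha$-pair. If its defect exceeded $k+2$, there would be a nonzero $v$ in its space $\cN$ with $\theta'(v\gamma^j)=0$ for $0\le j\le k$ and $\theta'(vwV)=0$. For small $\epsilon$, both measures $(1\pm\epsilon v)\theta'$ would then satisfy the constraints, contradicting extremality.
\end{proof}

Call a solution {\em time-homogeneous Markov} if there is a kernel $x\mapsto P_x$, from $E$ to laws of $E$-valued processes, with the following property. For Lebesgue almost every $s$, the conditional law of $(X(s+t))_{t\ge0}$ given $X(0-)$ and $(X(r))_{r\le s}$ is $P_{X(s)}$.

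\begin{thm}\label{thm:homog}
Let $(\mu_0,\mu_1)$ be an $\alpha$-pair of finite defect. There is a time-homogeneous Markov solution with feedback $(\eta_0,\eta_1)$ such that $X(0-)$ has distribution $\nu_0$ and
\begin{equation}\label{occ}
\alpha\,\EE\int e^{-\alpha s}\,\Pi(\cdot\times ds)=\mu_0,\qquad \alpha\,\EE\int e^{-\alpha s}\,\Gamma(\cdot\times ds)=\mu_1 .
\end{equation}
\end{thm}

\begin{proof}
{\em Step 1: the resolvents are strongly compact.} Let $L$ be the space of finite signed measures $\rho\ll m_0+\nu_0$, with the total variation norm. With the kernels of Lemma~\ref{lem:kernel}, put
\[
\rho V_n=\sum_{k\ge1}q(1-q)^{k-1}\rho K_n^k,\qquad \rho W_n=\sum_{k\ge1}q(1-q)^{k-1}\rho K_n^{k-1}G_n .
\]
Each $V_n$ is a contraction of $L$ into the measures that are absolutely continuous with respect to $m_0$. Suppose that $\rho\ge0$, and that $\rho V_n$ and $\rho W_n$ are dominated by multiples of $m_0$ and $m_1$. Summing (\ref{step}) gives
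\begin{equation}\label{res}
\rho V_n(a_f-\alpha f)+\rho W_n(b_f)=-\alpha\rho(f),\qquad f\in\cD_0 .
\end{equation}
The right side does not depend on $n$. So if the domination holds for two indices $n$ and $n'$, then $\rho V_n-\rho V_{n'}$ belongs to the finite-dimensional space $\cN_0=\{v_0m_0:(v_0,v_1)\in\cN\}$. By (\ref{series}), this is the case whenever $0\le\rho\le\nu_0$.

Next let $0\le\rho\le m_0$, so that $\rho\le2\sigma_n$ for each $n$. Define $\sigma_{n,T}=\sum_{0\le j\le nT}q(1-q)^j\nu_0K_n^j$. From (\ref{series}),
\[
\|\sigma_n-\sigma_{n,T}\|\le e^{-\alpha T},\qquad \sigma_{n,T}V_n\le(\alpha T+1)m_0,\qquad \sigma_{n,T}W_n\le(\alpha T+1)m_1 .
\]
The measure $\rho'=\rho\wedge2\sigma_{n,T}\wedge2\sigma_{n',T}$ therefore satisfies $\rho'V_n-\rho'V_{n'}\in\cN_0$ and $\|\rho-\rho'\|\le4e^{-\alpha T}$. Letting $T\to\infty$ gives $\rho V_n-\rho V_{n'}\in\cN_0$.

By linearity and density, this holds for all $\rho\in L$. Each sequence $(\rho V_n)_n$ is thus bounded and lies in a finite-dimensional affine space. Since $L$ is separable, along a subsequence $\rho V_n\to\rho V$ in norm for every $\rho\in L$. We also write $V$ for the dual operator on bounded functions, so that $\rho(V\varphi)=\rho V(\varphi)$. Pass to a further subsequence as in Proposition~\ref{prop:limit}, with limit $(X(0-),X,\Gamma)$.

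\smallskip
{\em Step 2: sampling at Poisson times.} Let $\tau_1<\tau_2<\cdots$ be the points of an independent Poisson process of rate $\alpha$. We claim that
\begin{equation}\label{chain}
\EE\Big[\varphi_0(X(0-))\prod_{i=1}^k\varphi_i(X(\tau_i))\Big]=\nu_0\big(\varphi_0V(\varphi_1V(\varphi_2\cdots V\varphi_k))\big)
\end{equation}
for bounded Borel $\varphi_i$. It suffices to treat continuous $\varphi_i$.

Let $j_1<j_2<\cdots$ have independent geometric increments with parameter $q$, starting from zero and independent of the chain. Then $\EE[\varphi_0(\xi_0)\prod_i\varphi_i(\xi_{j_i})]$ equals the right side of (\ref{chain}) with $V_n$ in place of $V$. By the norm convergence in Step 1, this tends to the right side of (\ref{chain}). The same expectation is the integral of $\EE[\varphi_0(X^n(0-))\prod_i\varphi_i(X^n(t_i))]$ against the density $n^k\PP(j_i=\lfloor nt_i\rfloor+1,\ i\le k)$. These densities converge in $L^1$ to the density of $(\tau_1,\ldots,\tau_k)$, and $X^n$ converges in measure. This proves (\ref{chain}).

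\smallskip
{\em Step 3: the Markov property.} We use the fact that a bounded function on $(0,\infty)^k$ vanishes a.e.\ if it is orthogonal to $e^{-\alpha(t_1+\cdots+t_k)}$ times every monomial. Inserting factors $\varphi_i=1$ in (\ref{chain}) gives the gaps between the remaining times independent gamma distributions of arbitrary integer shapes, and so produces exactly these weights.

Fix a countable dense subset of $C(S)$ containing $1$. For $\varphi_1',\ldots,\varphi_p'$ in this set, define a functional of c\`adl\`ag paths $\omega$ and a Borel function on $S$ by
\[
F(\omega)=\EE\prod_{i=1}^p\varphi_i'(\omega(\tau_i)),\qquad v_F=V(\varphi_1'V(\varphi_2'\cdots V\varphi_p')).
\]
By the fact just stated and right-continuity, these countably many functionals determine laws on path space. By (\ref{chain}) and the same fact,
\[
\EE\Big[\varphi_0(X(0-))\prod_{i=1}^k\varphi_i(X(s_i))\,\big\{F(X(s_k+\cdot))-v_F(X(s_k))\big\}\Big]=0
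\]
for almost all $s_1<\cdots<s_k$. Let the $\varphi_i$ range over the countable set. By Fubini's theorem, for almost every $s$ all these identities hold with $s_k=s$ and almost all $s_1<\cdots<s_{k-1}<s$. By right-continuity they then hold for all such $s_1,\ldots,s_{k-1}$. Hence, for almost every $s$ and all $F$,
\[
\EE\big[F(X(s+\cdot))\bigm|X(0-),\,X(r),\,r\le s\big]=v_F(X(s))\qquad\text{a.s.}
\]

Let $P_x$ be a regular conditional law of $X(\tau_1+\cdot)$ given $X(\tau_1)=x$. By (\ref{chain}), $P_x(F)=v_F(x)$ for all $F$ and all $x$ outside an $m_0$-null set. By Proposition~\ref{prop:limit}(a), for almost every $s$ the variable $X(s)$ avoids this set almost surely. For almost every $s$, the conditional law of $X(s+\cdot)$ is therefore $P_{X(s)}$.

\smallskip
{\em Step 4: completion.} The measure $m'=m_1-\alpha\,\EE\int e^{-\alpha t}\Gamma(\cdot\times dt)$ is nonnegative. Integrating $\EE M_f(t)=0$ against $e^{-\alpha t}dt$ and comparing with (\ref{adj}) gives $m'(b_f)=0$ for $f\in\cD_0$. So we may add $m'(dx)\,dt$ to $\Gamma$ without changing the martingales.

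The set $\TT$ of times $t$ at which $X(t)\in E$ a.s.\ has full measure. Replace values of $X$ outside $E$ by a fixed point of $E$, do the same for the paths under $P_x$, and attach the controls by means of $\eta_0$ and $\eta_1$. The Markov property at almost every time is retained, and (\ref{occ}) holds. For $s,t\in\TT$, Lemma~\ref{lem:count} extends the martingale identities from $\cD_0$ to $\cD$. Here it is applied to $\psi_A\mu_0$, to $\psi_B\mu_1$, and to the sum of the distributions of $X(0-)$, $X(s)$ and $X(t)$.
\end{proof}

\begin{thm}\label{thm:disc}
Let $c_0,c_1,g_i,h_i$ be arbitrary nonnegative Borel functions. The infimum of $J_\alpha(c_0,c_1)$ over solutions satisfying (\ref{budget}) equals the value of the linear program
\begin{equation}\label{lpa}
\begin{array}{ll}
\mbox{Minimize}&\alpha^{-1}\big(\mu_0(c_0)+\mu_1(c_1)\big)\\[2pt]
\mbox{Subject to}&(\mu_0,\mu_1)\mbox{ is an $\alpha$-pair},\\[2pt]
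&\mu_0(g_i)+\mu_1(h_i)\le\alpha\kappa_i,\quad i=1,\ldots,l .
\end{array}
\end{equation}
For every feasible pair of finite cost, there is a time-homogeneous Markov solution with feedback $(\eta_0,\eta_1)$ that has the same cost and budget values. In particular, there is an optimal solution of this kind whenever (\ref{lpa}) has a finite minimum. Under Condition~\ref{cnd:cost}, a finite value of (\ref{lpa}) is always attained.
\end{thm}

\begin{proof}
Given a solution, define $(\mu_0,\mu_1)$ by (\ref{occ}). Integrating $\EE M_f(t)=0$ against $e^{-\alpha t}dt$ shows that this is an $\alpha$-pair, and it has the same cost and budget values as the solution. Conversely, given a feasible pair of finite cost, apply Lemma~\ref{lem:defect} to the cost and the $l$ budget functionals, and then apply Theorem~\ref{thm:homog}. Attainment under Condition~\ref{cnd:cost} follows as in the proof of Theorem~\ref{thm:lta}, since the right side of (\ref{adj}) is weakly continuous in $\mu_0$.
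\end{proof}

\section{Existence of stationary and strong Markov solutions}\label{sec:stat}

If the solution of Theorem~\ref{thm:real} is shifted by an independent time that is uniform on $[0,\delta)$, it becomes stationary. It is then Markov jointly with its phase modulo $\delta$. The phase can be dispensed with in the following case.

\begin{prop}\label{prop:stat}
Let $(\mu_0,\mu_1)$ be a $0$-pair, regarded as an $\alpha$-pair with $\nu_0=m_0$. Suppose that its defect is finite for some $\alpha>0$. Then there is a regular solution with feedback $(\eta_0,\eta_1)$ that satisfies Theorem~\ref{thm:real}(a), and for which $X$ is a stationary Markov process in its own filtration.
\end{prop}

\begin{proof}
The limit process in Steps 1--3 of the proof of Theorem~\ref{thm:homog} satisfies Proposition~\ref{prop:limit}(b), so it is stationary. Given $t$, choose $s\ge t$ at which the Markov property holds. The conditional law of $X(s+\cdot)$ given the path on $[s-t,s]$ is $P_{X(s)}$. By stationarity, the Markov property holds at $t$. The last two paragraphs of the proof of Theorem~\ref{thm:real} complete the construction.
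\end{proof}

When $\mu_1=0$, defect zero is the familiar condition that the functions $\alpha f-a_f$ span a dense subspace of $L^1(m_0)$. We do not know whether the hypothesis of finite defect can be removed, so the question of \citet{ABG} is not settled here. Step 4 of the proof of Theorem~\ref{thm:sel} takes separate limits on the two sides of a splicing time, and this destroys invariance under time shifts.

\begin{rem}
The solution in Theorem~\ref{thm:disc} cannot in general be taken from a time-homogeneous strong Markov family with right-continuous filtration. In Example~\ref{ex:eight}, start at $o$ and impose two budget constraints that force each loop to be visited with positive probability. The paths are continuous, so a strong Markov process cannot leave $o$ after a positive holding time. By Blumenthal's zero-one law, it either stays at $o$ forever or always enters the same loop. In both cases a constraint is violated.
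\end{rem}

\section{Martingales with given marginals}\label{sec:kell}

\citet{Kel72} proved that measures on $\RR$ that increase in convex order are the marginals of a Markov martingale. \citet{PRS} showed that this fails in $\RR^4$ if the Markov property is taken with respect to the right-continuous filtration, and asked whether it can also fail for the raw filtration. For weakly continuous marginals, Theorem~\ref{thm:sel} shows that it cannot.

\begin{coro}
Let $(m_t)_{0\le t\le1}$ be a weakly continuous family of probability measures on $\RR^d$, with finite first moments, that increases in convex order. There is a martingale with these marginals that is Markov with respect to its natural filtration.
\end{coro}

\begin{proof}
Let $S$ be the one-point compactification of $\RR^d$, let $\Gamma=0$, and let $\cC$ be the set of laws of martingales with marginals $(m_t)$. This set is nonempty by \citet{HR13}. It is stable under splicing, and it is closed because the marginals are fixed and integrable.

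It remains to check (ii). Let $\phi(x)=(1+|x|^2)^{1/2}$ and $D(x,y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\ge0$. For $P\in\cC$ and $s<t$,
\[
\EE_PD(X(s),X(t))=m_t(\phi)-m_s(\phi).
\]
The $m_t$ are dominated by $m_1$ in convex order and so are uniformly integrable. Hence $t\mapsto m_t(\phi)$ is uniformly continuous. The function $D$ is bounded away from zero on $\{|x|\le R,\ |y-x|\ge\epsilon\}$, and the $m_t$ are tight. This gives (ii), and Theorem~\ref{thm:sel} applies.
\end{proof}

\end{document}
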